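\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbf{H}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\LF}{LF}
\DeclareMathOperator{\LM}{LM}

\title{A short proof of the Kuhlmann--Matusinski criterion\\ for series derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S.~Kuhlmann and M.~Matusinski gave a criterion for a map defined on the fundamental monomials of a generalised series field $\R((\Gamma))$ to extend to a series derivation. We give a short proof, based on a chain condition which makes sense in any ordered abelian group and uses only the additivity of the logarithmic derivative. One implication of the criterion requires a hypothesis on $\Gamma$, satisfied by the full Hahn group. We show that this hypothesis cannot be omitted, and we obtain a criterion valid for every $\Gamma$.
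\end{abstract}

\section{Introduction}

Fields of generalised series go back to H.~Hahn \cite{Hahn}, and since I.~Kaplansky's embedding theorem \cite{Kap} they have served as ambient fields in valuation theory and real algebra. To use them in differential algebra, one has to answer the following question: when can every series of $\K=\R((\Gamma))$ be differentiated term by term?

S.~Kuhlmann and M.~Matusinski studied this question in \cite{KM} for monomial groups of arbitrary rank. They write each monomial as a formal product of \textsl{fundamental monomials} $\phi\in\Phi$ and prescribe the derivatives $\phi'$. Their main theorem \cite[Theorem 3.7]{KM} states that the infinite sums dictated by the Leibniz rule and by linearity all exist exactly when the supports of the $\phi'/\phi$ avoid two patterns, called (H1) and (H2). In Section~\ref{sec:deriv} we give a short proof of this criterion (Theorem~\ref{thm:main}).

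Our starting point is that the essential step does not involve fundamental monomials. Write $\alpha^\dagger=\alpha'/\alpha$, and write $\sigma\lhd\tau$ if the monomial $\tau$ occurs in $\beta^\dagger$ for some monomial $\beta$ with $1\prec\beta\preccurlyeq\tau/\sigma$. Termwise differentiation fails precisely when there is an infinite chain $\tau_0\lhd\tau_1\lhd\cdots$ (Lemma~\ref{lem:chain}). Both directions come from the identity $(\alpha/\beta)^\dagger=\alpha^\dagger-\beta^\dagger$: a monomial which occurs in one of these three series occurs in a second one. A Euclidean division in $\Gamma$ then expresses $\lhd$ in terms of $\Phi$ (Lemma~\ref{lem:transl}), and the criterion follows. By comparison, the proof of \cite[Lemma 3.15]{KM} goes through five successive extractions of subsequences in one direction. In the other, it builds a series by a case distinction on leading terms, using real powers, and this construction can be defeated by cancellations (Example~\ref{ex:cancel}).

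One point of the statement needs a correction. The criterion is formulated in \cite{KM} for every subgroup $\Gamma\supset\Phi$ of the Hahn group $\HH(\Phi)$. In this generality we prove that avoiding (H1) and (H2) is sufficient, and that avoiding (H2) is necessary. The remaining implication, that avoiding (H1) is necessary, is false in general (Example~\ref{ex:euler}). We prove it under a hypothesis (S), which holds for $\Gamma=\HH(\Phi)$. We show in Section~\ref{sec:ex} that this recovers the original statement for every group for which it is true. Corollary~\ref{cor:all} gives an exact criterion for all $\Gamma$. As a complement, Section~\ref{sec:hardy} proves the second theorem of \cite{KM}, on derivations of Hardy type.

We keep two ingredients from \cite{KM}. The first is inequality (\ref{eq:gap}) below. The second is the fact that a strictly increasing sequence eventually leaves any anti-well-ordered set, applied there to fundamental monomials and here to the monomials of logarithmic derivatives. The summability test of Lemma~\ref{lem:test} is folklore: see \cite[Lemma 3.2]{KM}, \cite[Section 2]{DHK} and \cite[Section 1]{ADH}, and see \cite{vdH} for the general theory of strongly linear maps. The survey \cite[Section 2]{Mat} quotes the criterion, and gives a short existence proof in a special case where each $\phi'/\phi$ is a monomial built from a shift of $\Phi$. Other particular derivations are constructed in \cite[Section 11]{AD1}, \cite[Section 5]{KL} and \cite[Section 4]{AD2}. We know of no proof of the general criterion besides the original one, and of no earlier statement of Lemma~\ref{lem:chain}.

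\section{Preliminary definitions}\label{sec:prelim}

The words ``increasing'' and ``decreasing'' are meant in the weak sense unless ``strictly'' is added. A totally ordered set is \textbf{anti-well-ordered} if it contains no strictly increasing infinite sequence. We need two elementary facts about totally ordered sets.
\begin{description}
\item[(O1)] A strictly increasing sequence has only finitely many terms in a given anti-well-ordered subset.
\item[(O2)] Every sequence has a subsequence which is constant, strictly increasing or strictly decreasing.
\end{description}

\begin{defn}
Let $(\Phi,\preccurlyeq)$ be a totally ordered set, whose elements are called \textbf{fundamental monomials}. The \textbf{Hahn group} $\HH(\Phi)$ consists of the formal products $\gamma=\prod_{\phi\in\Phi}\phi^{\gamma(\phi)}$ with real exponents for which $\supp\gamma:=\{\phi\mid\gamma(\phi)\neq0\}$ is anti-well-ordered. One multiplies by adding exponents. For $\gamma\neq1$, the \textbf{leading fundamental monomial} is $\LF(\gamma):=\max\supp\gamma$, and its exponent in $\gamma$ is the \textbf{leading exponent}. The group is totally ordered by declaring $\gamma\succ1$ when the leading exponent is positive.
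\end{defn}

\emph{Throughout, $\Gamma$ is an arbitrary subgroup of $\HH(\Phi)$ containing $\Phi$.} Its elements are called \textbf{monomials}.

\begin{lem}\label{lem:LF}
Let $\delta\in\Gamma$ with $\delta\succ1$.
\begin{enumerate}
\item[\rm(1)] If $1\prec\beta\preccurlyeq\delta$, then $\LF(\beta)\preccurlyeq\LF(\delta)$.
\item[\rm(2)] If $\phi\in\Phi$ and $\phi\preccurlyeq\LF(\delta)$, then $\phi=\delta^k\rho$ for some $k\in\N$ and $\rho\in\Gamma$ with $1\preccurlyeq\rho\prec\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Otherwise $\delta/\beta$ would have a negative leading exponent. (2) For large $k$, the leading exponent of $\delta^k/\phi$ is positive. Take the largest $k\geq0$ with $\delta^k\preccurlyeq\phi$.
\end{proof}

\begin{defn}
The \textbf{generalised series field} $\K=\R((\Gamma))$ consists of the formal sums $a=\sum_{\alpha\in\Gamma}a_\alpha\alpha$ with real coefficients for which $\Supp a:=\{\alpha\mid a_\alpha\neq0\}$ is anti-well-ordered. It carries the coefficientwise sum and the convolution product.
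\end{defn}

\section{Extending derivations to generalised series fields}\label{sec:deriv}

\begin{defn}
A family $(a_i)_{i\in I}$ in $\K$ is \textbf{summable} if:
\begin{description}
\item[(SF1)] $\bigcup_{i\in I}\Supp a_i$ is anti-well-ordered;
\item[(SF2)] each monomial belongs to $\Supp a_i$ for only finitely many $i$.
\end{description}
Its sum is then defined coefficientwise.
\end{defn}

\begin{lem}\label{lem:test}
Let $I$ be anti-well-ordered. A family $(a_i)_{i\in I}$ fails to be summable if and only if there are indices $i_0\succ i_1\succ\cdots$ and monomials $\gamma_0\preccurlyeq\gamma_1\preccurlyeq\cdots$ with $\gamma_n\in\Supp a_{i_n}$ for all $n$.
\end{lem}
\begin{proof}
Such sequences violate (SF2) if $(\gamma_n)$ is eventually constant, and (SF1) otherwise. Conversely, if (SF2) fails, take $\gamma_n\in\Supp a_{i_n}$ with $(\gamma_n)$ constant and the $i_n$ distinct. If (SF1) fails, take $\gamma_n\in\Supp a_{i_n}$ with $(\gamma_n)$ strictly increasing; by (O1), each index occurs only finitely often. In both cases $(i_n)$ has a strictly decreasing subsequence, by (O2).
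\end{proof}

The next definition is that of \cite[Definitions 3.3 and 3.5]{KM}, except that we allow $\phi'=0$.

\begin{defn}
Let $d:\Phi\to\K$, $\phi\mapsto\phi'$, be a map, and put $\phi^\dagger:=\phi'/\phi$. Consider the condition:
\begin{description}
\item[(SD1)] for every $\alpha\in\Gamma$, the family $(\phi^\dagger)_{\phi\in\supp\alpha}$ is summable.
\end{description}
When it holds, we define for $\alpha\in\Gamma$
\begin{equation}\tag{D1}
\alpha^\dagger:=\sum_{\phi\in\supp\alpha}\alpha(\phi)\,\phi^\dagger,\qquad \alpha':=\alpha\,\alpha^\dagger,
\end{equation}
so that $1'=0$. We may then consider the condition:
\begin{description}
\item[(SD2)] for every $a\in\K$, the family $(\alpha')_{\alpha\in\Supp a}$ is summable.
\end{description}
If both conditions hold, we say that $d$ \textbf{extends to a series derivation on $\K$}, namely
\begin{equation}\tag{D2}
a':=\sum_{\alpha\in\Supp a}a_\alpha\,\alpha'.
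\end{equation}
\end{defn}

Under (SD1), each coefficient of $\alpha^\dagger$ is a finite sum, additive in the exponents of $\alpha$. Hence, for all $\alpha,\beta\in\Gamma$,
\begin{equation}\label{eq:add}
(\alpha/\beta)^\dagger=\alpha^\dagger-\beta^\dagger,\qquad \Supp\alpha'=\alpha\cdot\Supp\alpha^\dagger.
\end{equation}

The two obstructions of Kuhlmann and Matusinski concern sequences $(\phi_n)_{n\in\N}$ in $\Phi$ and $(\tau_n)_{n\in\N}$ in $\Gamma$ \emph{such that $\tau_n\in\Supp\phi_n^\dagger$ for all $n$}.
\begin{description}
\item[(H1)] There are such sequences with $(\phi_n)$ strictly decreasing and $(\tau_n)$ increasing.
\item[(H2)] There are such sequences, both strictly increasing, with $\LF(\tau_{n+1}/\tau_n)\succcurlyeq\phi_{n+1}$ for all $n$.
\end{description}
We also single out a property of the group $\Gamma$.
\begin{description}
\item[(S)] Every strictly decreasing sequence in $\Phi$ has infinitely many terms in the support of a single monomial $\alpha\in\Gamma$.
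\end{description}
It holds for $\Gamma=\HH(\Phi)$, since one can take the product of all the terms.

\begin{thm}\label{thm:main}
Let $d:\Phi\to\K$ be a map.
\begin{enumerate}
\item[\rm(1)] If {\rm(H1)} and {\rm(H2)} both fail, then $d$ extends to a series derivation on $\K$.
\item[\rm(2)] If $d$ extends to a series derivation on $\K$, then {\rm(H2)} fails. So does {\rm(H1)}, provided that $\Gamma$ satisfies {\rm(S)}.
\end{enumerate}
In particular, under {\rm(S)}, the map $d$ extends if and only if {\rm(H1)} and {\rm(H2)} both fail.
\end{thm}

The proof rests on the following relation and on two lemmas about it.

\begin{defn}
Assume (SD1). For $\sigma,\tau\in\Gamma$, we write $\sigma\lhd\tau$ if
\[
\tau\in\Supp\beta^\dagger\quad\text{for some }\beta\in\Gamma\text{ with }1\prec\beta\preccurlyeq\tau/\sigma .
\]
This implies $\sigma\prec\tau$. A \textbf{chain} is an infinite sequence $\tau_0\lhd\tau_1\lhd\cdots$.
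\end{defn}

\begin{lem}\label{lem:chain}
Assume {\rm(SD1)}. Then {\rm(SD2)} fails if and only if there is a chain.
\end{lem}
\begin{proof}
Suppose that (SD2) fails. Lemma~\ref{lem:test} gives $\alpha_0\succ\alpha_1\succ\cdots$ and $\tau_n\in\Supp\alpha_n^\dagger$ such that $(\alpha_n\tau_n)$ is increasing. Thus
\begin{equation}\label{eq:gap}
1\prec\alpha_m/\alpha_n\preccurlyeq\tau_n/\tau_m\qquad(m<n),
\end{equation}
and $(\tau_n)$ is strictly increasing. Given $m$, (O1) provides $n>m$ with $\tau_n\notin\Supp\alpha_m^\dagger$. Then $\tau_n$ occurs in $\alpha_m^\dagger-\alpha_n^\dagger=(\alpha_m/\alpha_n)^\dagger$, so $\tau_m\lhd\tau_n$ by (\ref{eq:gap}). Iterating, we get a chain.

Conversely, let $(\tau_n)$ be a chain, and let $\beta_n$ witness $\tau_{n-1}\lhd\tau_n$. Put $\alpha_0=1$. Since $\tau_n$ occurs in $\beta_n^\dagger=\alpha_{n-1}^\dagger-(\alpha_{n-1}/\beta_n)^\dagger$, we can choose recursively
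\[
\alpha_n\in\{\alpha_{n-1},\ \alpha_{n-1}/\beta_n\}\quad\text{with}\quad\tau_n\in\Supp\alpha_n^\dagger\qquad(n\geq1).
\]
As $1\prec\beta_n\preccurlyeq\tau_n/\tau_{n-1}$, the sequence $(\alpha_n)$ is decreasing, while the monomials $\alpha_n\tau_n\in\Supp\alpha_n'$ increase. So $A=\{\alpha_n\mid n\geq1\}$ is the support of a series. If $(\alpha')_{\alpha\in A}$ were summable, then $\alpha_n\tau_n$ would be eventually constant by (SF1). The $\alpha_n$ would then be eventually distinct, because the $\tau_n$ are, and this contradicts (SF2).
\end{proof}

\begin{lem}\label{lem:transl}
Assume {\rm(SD1)}, and let $\sigma\prec\tau$ in $\Gamma$. Then $\sigma\lhd\tau$ if and only if $\tau\in\Supp\phi^\dagger$ for some $\phi\in\Phi$ with $\phi\preccurlyeq\LF(\tau/\sigma)$.
\end{lem}
\begin{proof}
Put $\delta=\tau/\sigma$. If $\beta$ witnesses $\sigma\lhd\tau$, then by (D1) $\tau$ occurs in $\phi^\dagger$ for some $\phi\in\supp\beta$, and $\phi\preccurlyeq\LF(\beta)\preccurlyeq\LF(\delta)$. Conversely, given $\phi$, write $\phi=\delta^k\rho$ with $1\preccurlyeq\rho\prec\delta$ (Lemma~\ref{lem:LF}). Since $\tau$ occurs in $\phi^\dagger=k\delta^\dagger+\rho^\dagger$, either $\delta$ or $\rho$ witnesses $\sigma\lhd\tau$.
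\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Since (H1) fails, Lemma~\ref{lem:test} with $I=\supp\alpha$ gives (SD1). Suppose that (SD2) fails. The two preceding lemmas give $\tau_0\prec\tau_1\prec\cdots$ and $\phi_1,\phi_2,\ldots\in\Phi$ with $\tau_n\in\Supp\phi_n^\dagger$ and
\[
\phi_n\preccurlyeq\LF(\tau_n/\tau_{n-1})\preccurlyeq\LF(\tau_n/\tau_m)\qquad(m<n).
\]
Apply (O2) to $(\phi_n)$. A constant subsequence contradicts (O1), a strictly decreasing one gives (H1), and a strictly increasing one gives (H2). So (SD2) holds.

(2) By Lemma~\ref{lem:transl}, a sequence $(\tau_n)$ as in (H2) is a chain, which Lemma~\ref{lem:chain} excludes. Under (S), a sequence $(\phi_n)$ as in (H1) has a subsequence in some $\supp\alpha$, which contradicts (SD1) by Lemma~\ref{lem:test}.
\end{proof}

The same lemmas settle the case of an arbitrary group. Let \textbf{(H1*)} be (H1) with the additional requirement that all the $\phi_n$ lie in the support of a single $\alpha\in\Gamma$. Let \textbf{(H2*)} be (H2) with no monotonicity required of $(\phi_n)$.

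\begin{cor}\label{cor:all}
For every $\Gamma$, a map $d:\Phi\to\K$ extends to a series derivation on $\K$ if and only if {\rm(H1*)} and {\rm(H2*)} both fail.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:test}, (H1*) is the negation of (SD1). Given (SD1), Lemmas~\ref{lem:chain} and~\ref{lem:transl} show that (H2*) is the negation of (SD2).
\end{proof}

\begin{rem}
The proof of Lemma~\ref{lem:chain} uses neither $\Phi$ nor real exponents. It applies to any field $k$, any totally ordered abelian group $\Gamma$, and any homomorphism $\alpha\mapsto\alpha^\dagger$ from $\Gamma$ to the additive group of $k((\Gamma))$.
\end{rem}

\section{Derivations of Hardy type}\label{sec:hardy}

This section is independent of Theorem~\ref{thm:main}. For $a\neq0$, put $\LM(a):=\max\Supp a$, and let $\LM(0):=0$ lie below all monomials. Write $a\preccurlyeq b$ if $\LM(a)\preccurlyeq\LM(b)$, and $a\asymp b$ if $\LM(a)=\LM(b)$. For $0\neq a\not\asymp1$, put $\LF(a):=\LF(\LM(a))$.

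\begin{defn}
Following \cite[Definition 4.1]{KM}, a series derivation is of \textbf{Hardy type} if:
\begin{description}
\item[(HD1)] its field of constants is $\R$;
\item[(HD2)] for nonzero $a,b\not\asymp1$, we have $a\preccurlyeq b$ if and only if $a'\preccurlyeq b'$;
\item[(HD3)] for $a\succ b\succ1$, we have $a'/a\succcurlyeq b'/b$, with $a'/a\asymp b'/b$ exactly when $\LF(a)=\LF(b)$.
\end{description}
\end{defn}

The next result is \cite[Theorem 4.3 and Corollary 4.4]{KM}. Our computation for sufficiency is theirs. For necessity, a single test monomial replaces their use of real powers.

\begin{thm}
Consider a series derivation on $\K$ with $\phi'\neq0$ for all $\phi\in\Phi$, and put $\theta_\phi:=\LM(\phi^\dagger)$. Then {\rm(HD2)} and {\rm(HD3)} hold if and only if:
\begin{description}
\item[(H3$'$)] for all $\phi\prec\psi$ in $\Phi$, we have $\theta_\phi\prec\theta_\psi$ and $\LF(\theta_\psi/\theta_\phi)\prec\psi$.
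\end{description}
In that case {\rm(HD1)} holds as well.
\end{thm}
\begin{proof}
Each of (HD3) and (H3$'$) makes $\phi\mapsto\theta_\phi$ strictly increasing, so we may assume this. By (D1), for $\alpha\neq1$ the leading monomial of $\alpha'$ is $D(\alpha):=\alpha\,\theta_{\LF(\alpha)}$.

Suppose that $\phi\prec\psi$ and that $\delta=\theta_\psi/\theta_\phi$ has $\LF(\delta)\succcurlyeq\psi$. Then $\alpha=\phi/\delta$ satisfies $\alpha\prec\phi$ and $\LF(\alpha)\succcurlyeq\psi$. Hence $D(\alpha)\succcurlyeq\alpha\theta_\psi=D(\phi)$, and (HD2) fails.

Conversely, assume (H3$'$), and let $\alpha\prec\beta$ be monomials other than $1$. We have
\[
D(\beta)/D(\alpha)=(\beta/\alpha)\cdot(\theta_{\LF(\beta)}/\theta_{\LF(\alpha)}).
\]
If $\LF(\alpha)=\LF(\beta)$, the second factor is $1$. Otherwise its leading fundamental monomial lies below $\max\{\LF(\alpha),\LF(\beta)\}=\LF(\beta/\alpha)$. Thus $D$ is strictly increasing. By (D2), $\LM(a')=D(\max(\Supp a\setminus\{1\}))$ for all $a\notin\R$. This gives (HD1) and (HD2). It also gives $a'/a\asymp\theta_{\LF(a)}$ for $0\neq a\not\asymp1$, whence (HD3).
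\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The role of hypothesis (S)}

\begin{ex}\label{ex:euler}
Let $\Phi$ contain a strictly decreasing sequence, and let $\Gamma$ be the group of monomials with finite support, which is among those considered in \cite[Remark 3.6]{KM}. Put $\phi'=\phi$ for all $\phi$. Then (SD1) involves only finite families, and (SD2) holds because $\alpha'\in\R\alpha$. So $d$ extends to a series derivation on $\K$. Yet (H1) holds, with $\tau_n=1$ for all $n$.
\end{ex}

This phenomenon is general.

\begin{prop}
Suppose that $\Gamma$ does not satisfy {\rm(S)}. If some map $\Phi\to\K\setminus\{0\}$ extends to a series derivation on $\K$, then there is such a map which extends and satisfies {\rm(H1)}.
\end{prop}
\begin{proof}
Let $d_0$ be a map which extends. Take a strictly decreasing sequence $(\psi_k)$ in $\Phi$ with only finitely many terms in each $\supp\alpha$. Define $d$ by $\psi_k'=\psi_k$ for all $k$, and by $d=d_0$ elsewhere. Then $d$ satisfies (H1), with $\tau_n=1$. It satisfies (SD1), since only finitely many members of each family have changed. In an instance of (H2*) for $d$, we have $\tau_n\neq1$ for large $n$, so that $\phi_n$ is none of the $\psi_k$. A tail would thus be an instance of (H2*) for $d_0$. By Corollary~\ref{cor:all} there is none, and $d$ extends.
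\end{proof}

Consequently, for a group without (S), the statement of \cite[Theorem 3.7]{KM} can be true only if no map $\Phi\to\K\setminus\{0\}$ extends at all. In that case it follows from Theorem~\ref{thm:main}(1). So Theorem~\ref{thm:main} yields the original statement for every $\Gamma$ for which that statement is true.

\subsection{A case of cancellation}

\begin{ex}\label{ex:cancel}
Let $\Phi=\{\chi_0\prec\phi_0\prec\chi_1\prec\phi_1\prec\cdots\}$ and $\Gamma=\HH(\Phi)$. Put
\[
\phi_n^\dagger=\chi_n^\dagger=\tau_n:=\prod_{k=0}^{n}\phi_k/\chi_k .
\]
All monomials have finite support, so (SD1) holds, and $(\phi_n)$ and $(\tau_n)$ satisfy (H2). To contradict (SD2), the proof of \cite[Lemma 3.15]{KM} uses the monomials $\tau_{n-1}/\tau_n=\chi_n/\phi_n$ for $n\geq1$, but here they all have derivative $0$. The division in Lemma~\ref{lem:transl} reads $\phi_n=(\phi_n/\chi_n)\cdot\chi_n$, and gives the witness $\beta_n=\chi_n$. Lemma~\ref{lem:chain} then produces the series $\sum_{n\geq1}(\chi_1\cdots\chi_n)^{-1}$, which cannot be differentiated term by term.
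\end{ex}

\begin{thebibliography}{99}

\bibitem{AD1} M.~Aschenbrenner and L.~van den Dries, \emph{Liouville closed $H$-fields}, J. Pure Appl. Algebra 197 (2005), 83--139.

\bibitem{AD2} M.~Aschenbrenner and L.~van den Dries, \emph{Short Hardy fields}, arXiv:2508.06161.

\bibitem{ADH} M.~Aschenbrenner, L.~van den Dries and J.~van der Hoeven, \emph{The group of strong automorphisms of the differential field of transseries}, arXiv:2611.06520.

\bibitem{DHK} L.~van den Dries, J.~van der Hoeven and E.~Kaplan, \emph{Logarithmic hyperseries}, arXiv:1810.01810.

\bibitem{Hahn} H.~Hahn, \emph{\"Uber die nichtarchimedischen Gr\"o{\ss}ensysteme}, Sitzungsber. Kaiserl. Akad. Wiss. Wien, Math.-Naturw. Kl. 116 (1907), 601--655.

\bibitem{vdH} J.~van der Hoeven, \emph{Operators on generalized power series}, Illinois J. Math. 45 (2001), 1161--1190.

\bibitem{Kap} I.~Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. 9 (1942), 303--321.

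\bibitem{KL} S.~Kuhlmann and G.~Leh\'ericy, \emph{The differential rank of a differential-valued field}, arXiv:1707.09493.

\bibitem{KM} S.~Kuhlmann and M.~Matusinski, \emph{Hardy type derivations on generalised series fields}, J. Algebra 351 (2012), 185--203; arXiv:0903.2197. Our references are to the version dated October 3, 2011.

\bibitem{Mat} M.~Matusinski, \emph{On generalized series fields and exponential-logarithmic series fields with derivations}, arXiv:1209.4559.

\end{thebibliography}

\end{document}
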